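\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{prob}[prop]{Problem}
\def\cG{{\mathcal G}}\def\cO{{\mathcal O}}\def\cP{{\mathcal P}}
\def\bC{{\mathbb C}}\def\bP{{\mathbb P}}\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}\def\bG{{\mathbb G}}
\def\fp{{\mathfrak p}}\def\fg{{\mathfrak g}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}\DeclareMathOperator{\diag}{diag}
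\newcommand{\fam}[1]{\smallskip\noindent\emph{#1.}}

\title{Fields of Moduli of Smooth Fano Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Smooth Fano threefolds in characteristic $0$ form $105$ deformation families. For each family we decide whether all of its members have a model over their field of moduli. This holds for exactly $66$ families. Each of the other $39$ contains a threefold over $\bQ(i)$ which has field of moduli $\bQ$ but has no real model. In Picard rank one, descent holds only for the three rigid families.
\end{abstract}
\maketitle

\section{Introduction}
Fix a field $k$ of characteristic $0$ and an algebraic closure $K$. The \emph{field of moduli} $k_X$ of a variety $X$ over $K$ is the subfield fixed by all $\sigma\in\Gal(K/k)$ with $X^\sigma\simeq X$. It lies in every intermediate field over which $X$ has a model. We say that $X$ \emph{descends} if it has a model over $k_X$.

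\begin{prob}\label{problem}
In which families of varieties does every member descend?
\end{prob}

The question goes back to Matsusaka, Shimura and Weil \cite{We}. Earle \cite{Ea} and Shimura \cite{Sh} found curves which do not descend, and much is now known about curves; see for instance \cite{DE,Hu,AQ,Br,Y2}. Bresciani and Vistoli \cite{BV} and Bresciani and Yang \cite{BY} developed criteria in terms of gerbes which apply in any dimension. Using them, Yang \cite{Y1} answered Problem~\ref{problem} for del Pezzo surfaces: they all descend in degree at least $3$, but not in degrees $1$ and $2$.

Here we answer it for Fano threefolds. To our knowledge, this was previously available only for rigid threefolds and for cases that reduce at once to curves or to del Pezzo surfaces. We use the Iskovskikh--Mori--Mukai classification \cite{IP,MM}, numbered as in \cite{CPS}. The first number of a label is the Picard rank.

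\begin{mainthm}\label{main}
Consider the following $39$ families of smooth Fano threefolds:
\begin{equation}\label{list}
\begin{gathered}
\text{1.1--1.14},\qquad
\text{2.1--2.8, 2.10--2.13, 2.15, 2.16, 2.18, 2.19},\\
\text{3.1--3.6, 3.9},\qquad \text{9.1, 10.1}.
\end{gathered}
\end{equation}
\begin{enumerate}[label={\rm(\arabic*)}]
\item For every field $k$ of characteristic $0$, every smooth Fano threefold over $K$ in one of the other $66$ families has a model over its field of moduli.
\item Each family in \eqref{list} contains a threefold $X$ over $\bQ(i)$ whose field of moduli relative to $\overline\bQ/\bQ$ is $\bQ$, and such that $X_\bC$ has no model over $\bR$.
\end{enumerate}
\end{mainthm}

Thus, if descent holds in a family for the extension $\bC/\bR$, it holds over every field of characteristic $0$. In Picard rank one it holds only for $\bP^3$, the quadric and the quintic del Pezzo threefold. In particular it fails for cubics and for intersections of two quadrics, in contrast with dimension two. The number of moduli does not decide the matter: family 2.9 has $13$ moduli and satisfies descent, while family 1.14 has $3$ and does not.

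Yang's proof for cubic surfaces goes through the list of their automorphism groups. No such list is available for Fano threefolds in general. For (1), we use extremal contractions to replace $X$ by a curve with extra structure, or by a piece of linear algebra. We then apply descent criteria that need little information about automorphisms. Rigid families are treated in Section~2, the criteria are given in Section~3, and they are applied in Sections~4 and~5.

For (2), we follow the pattern of the examples in \cite{Ea,Sh,AQ,Y1}: we impose an antiholomorphic symmetry of order four and take the general invariant threefold. The work is to find a symmetry for which this threefold is smooth and acquires no antiholomorphic involution. Section~6 sets up the method, Section~7 treats threefolds given by explicit equations, and Section~8 treats the prime Fano threefolds of genus at least $6$. The answer for the products 7.1--10.1 comes from \cite{Y1}.

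\section{Fano threefolds without moduli}
\subsection{The classification}\label{sec:class}
We write $Q$ for the smooth quadric threefold, $V_d$ for a del Pezzo threefold of degree $d$, and $W\subset\bP^2\times\bP^2$ for the flag threefold. The space of binary forms of degree $d$ is denoted $S_d$. The description of each family, taken from \cite{IP,MM}, is recalled where it is used.

We need the following part of the classification of contractions \cite{MM,Mat}; see also the tables in \cite{Ta}. In Picard rank two there are two extremal contractions, and they differ in type or in the kind of target, except in families 2.6, 2.12, 2.21 and 2.32. In higher rank, the number of contractions onto the indicated target, up to automorphisms of the target, is as follows.
\begin{center}\small
\begin{tabular}{llc@{\qquad}llc}
\toprule
family&target&number&family&target&number\\
\midrule
3.1&$\bP^1$&3&3.7&$W$&1\\
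3.2, 4.2&$\bP^1\times\bP^1$&1&3.10&$Q$&1\\
3.3, 3.9&$\bP^2$&1&3.13&$\bP^2$&3\\
3.4&member of 2.18&1&4.1&$\bP^1$&4\\
3.5, 3.8&$\bP^1\times\bP^2$&1&4.13&$(\bP^1)^3$&1\\
3.6, 3.11, 3.12, 3.14&$\bP^3$&1&7.1--10.1 ($\bP^1\times S$)&$S$&1\\
\bottomrule
\end{tabular}
\end{center}
A contraction that is unique is respected by all semilinear isomorphisms, and so is its center or discriminant. We use this without further comment.

The threefold $V_5\subset\bP(S_6)$ is defined over $\bQ$, and $\Aut(V_5)=\PGL_2$ \cite{MU}. Its Hilbert schemes of lines, conics and twisted cubics are equivariantly isomorphic to
\begin{equation}\label{hilb}
\bP(S_2),\qquad\bP(S_4),\qquad\Gr(2,S_4);
\end{equation}
see \cite[Chapter~2]{Sa}. These isomorphisms are unique by Schur's lemma, so they are defined over $\bQ$.

\subsection{The rigid families}
\begin{prop}\label{rigid}
Every member of the $44$ families 1.15--1.17, 2.26, 2.27, 2.29--2.36, 3.15--3.31, 4.3--4.12, 5.1--5.3 and 6.1 descends.
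\end{prop}
\begin{proof}
Apart from 2.26, each of these families consists of one isomorphism class, and its construction in \cite{IP,MM} can be carried out over $\bQ$; see also \cite{CPS}. Family 2.26 consists of the blow-ups of $V_5$ along a line. Both $\PGL_2$-orbits in $\bP(S_2)$ have rational points.
\end{proof}

\section{Residue gerbes and neutrality criteria}
In proving Theorem~\ref{main}(1) we replace $k$ by $k_X$. Usually $X=X(\xi)$ is built from a simpler structure $\xi$ by an algebraic construction compatible with semilinear isomorphisms, and $X$ determines the isomorphism class of $\xi$. Then $\xi$ has field of moduli $k$. A descent datum on $\xi$ induces one on $X$, which is effective because $X$ is projective. So it suffices to descend $\xi$.

If $A=\Aut(\xi)$ is finite, the twisted forms of $\xi$ form a finite gerbe $\cG_\xi$ over $k$ with geometric inertia $A$. The structure $\xi$ descends if and only if $\cG_\xi$ is \emph{neutral}, that is, has a $k$-point \cite{BV}. A vector space attached functorially to $\xi$ gives a vector bundle on $\cG_\xi$, called \emph{faithful} if $A$ acts faithfully on it. An object attached to $\xi$ is \emph{distinguished} if all semilinear automorphisms of $\xi$ preserve it.

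The next two lemmas are variants of criteria in \cite{DE,Hu,Br} and \cite[Section~5]{BY}. We include the short proofs.

\begin{lemm}\label{line}
Let $\cG$ be a finite gerbe over $k$ with inertia $A$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $A$ acts on a line bundle over $\cG$ by a character $\chi$, then $\cG$ receives a morphism from a gerbe over $k$ with inertia $\ker\chi$. In particular, $\cG$ is neutral if $\chi$ is faithful.
\item The gerbe $\cG$ receives a morphism from a gerbe over $k$ whose inertia is the normalizer of a Sylow $2$-subgroup of $A$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $L$ be the line bundle and $n$ the order of $\chi$. Then $L^{\otimes n}$ comes from $k$, so it has a nowhere vanishing section $s$. For (1), take the gerbe of objects of $\cG$ equipped with an $n$th root of $s$ in $L$. For (2), take the gerbe of objects equipped with a Sylow $2$-subgroup of their automorphism group.
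\end{proof}

Applying (1) to a tangent line gives the theorem of D\`ebes and Emsalem \cite{DE}: a pointed smooth curve with additional structure descends, provided that its automorphisms form a finite group of automorphisms of the curve.

\begin{lemm}\label{conic}
Let $\cG$ be a finite gerbe over $k$ with inertia $A$. Let $\cP\to\cG$ be either a smooth family of conics on whose fiber $A$ acts faithfully, or the projectivization of a faithful bundle of rank $2$. If $\cG$ is not neutral, then $|A|$ is even, the image of $A$ in $\PGL_2(K)$ is cyclic, and no $A$-orbit in $\bP^1_K$ is distinguished.
\end{lemm}
\begin{proof}
The coarse space $P$ of $\cP$ is a conic over $k$, a form of $\bP^1/A$. Suppose that it has a $k$-point. Then it has one outside the branch locus. The fiber of $\cP$ over this point is a gerbe with inertia $\ker(A\to\PGL_2)$. This group is trivial in the first case and acts faithfully on $\cO(-1)$ in the second, so $\cG$ is neutral.

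A distinguished orbit is a $k$-point of $P$. If the image of $A$ is not cyclic, the reduced branch divisor has degree $3$, and again $P(k)\ne\emptyset$. If the image is cyclic, $A$ is abelian and $\cG$ has a class in $H^2(k,A')$ for a form $A'$ of $A$. This class is killed by $|A|$. It is also killed by $2$, since $P$ has a point over an extension of degree at most $2$. So it vanishes if $|A|$ is odd.
\end{proof}

\section{Descent from curves}
\subsection{Pointed curves}
\begin{prop}\label{pointed}
Every member of 2.9, 2.23, 2.25, 2.28, 3.11, 3.14 and 4.2 descends.
\end{prop}
\begin{proof}
\fam{Family 2.9} Here $X$ is the blow-up of $\bP^3$ along a curve $C$ of degree $7$ and genus $5$. Since $h^0(\cO_C(1))\ge4$, Riemann--Roch gives $\cO_C(1)=\omega_C(-p)$ for a unique point $p$, and $h^0(\cO_C(1))=4$. So $X$ is built from the pointed curve $(C,p)$, which descends.

\fam{Families 2.25, 2.28, 3.14} These are the blow-ups of $\bP^3$ along an elliptic quartic, along a plane cubic, and along a plane cubic and a point off its plane. The center is determined up to projective equivalence by its $j$-invariant, and has a model over $\bQ(j)\subset k$.

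\fam{Family 3.11} One blows up a point $p\in\bP^3$ and then the strict transform of an elliptic quartic $C\ni p$. The structure $(C,p,[\cO_C(1)])$ descends.

\fam{Family 4.2} One blows up the cone over $\bP^1\times\bP^1$ at its vertex and along a smooth curve $C\subset\bP^1\times\bP^1$ of bidegree $(2,2)$. This curve is the discriminant of $X\to\bP^1\times\bP^1$. Let $L_1,L_2\in\Pic^2(C)$ give the two projections, and put $E=\Pic^0(C)$ and $P=L_1-L_2$. Since $(E,0,P)\simeq(E,0,-P)$, the threefold determines the isomorphism class of $(E,0,P)$, which descends. It is recovered from the pencils $|[0]+[P]|$ and $|2[0]|$ on $E$.

\fam{Family 2.23} Here $X$ is the blow-up of $Q$ along an elliptic quartic $C$ in a hyperplane $H$. Consider the pencil $\bP^1$ of quadrics in $H$ containing $C$, its four singular members $D$, and its member $q=Q\cap H$. By simultaneous diagonalization, $(\bP^1,D,q)$ determines $(H,C,q)$. By Witt's extension theorem it determines $(Q,C)$.

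The pointed structure $(\bP^1,D,q)$ descends, so we may take $q\in\bP^1(k)$ and $D=\{f=0\}$ with $f\in k[\theta]$ separable of degree $4$. As in \cite[Section~4]{Y1}, the forms $\tr(x^2)$ and $\tr(\theta x^2)$ on $k[\theta]/(f)$ span a pencil with discriminant $D$. Its member $q$ has rank at least $3$, so it extends to a nondegenerate form in five variables over $k$. This gives a model of $(Q,C)$.
\end{proof}

\subsection{Elliptic quintics}
Let $C\subset\bP^4$ be an elliptic normal quintic with Jacobian $E$. Its group of projective automorphisms is $E[5]\rtimes\Aut(E)$, and $E[5]$ is the kernel of the action on $H^0(\omega_C)$. Every involution in this group acts on $E[5]$ by $-1$.

\begin{prop}\label{quintic}
Every member of 2.14 and 2.17 descends.
\end{prop}
\begin{proof}
In 2.14, $X$ is the blow-up of $V_5$ along $C=V_5\cap\bP^4$. A nontrivial element of $\PGL_2$ has no eigenspace of dimension at least $5$ in $S_6$. Hence $A=\Aut(V_5,C)\subset\PGL_2$ embeds in $E[5]\rtimes\Aut(E)$. By Lemma~\ref{conic} we may assume that $A$ is cyclic of even order. Then $A\cap E[5]$ commutes with an involution and is trivial. So $H^0(\omega_C)$ is a faithful line bundle.

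In 2.17, $X$ is the blow-up of a quadric $Q\supset C$ along $C$. Put $A=\Aut(Q,C)$. We may assume that $A$ contains some $t\ne0$ in $E[5]$, since otherwise $H^0(\omega_C)$ is faithful. The five-dimensional space of quadrics through $C$ is a representation of the Heisenberg group of order $125$ with nontrivial central character. So $t$ has exactly five eigenlines in it, and $E[5]$ permutes them transitively. The group $E[5]\rtimes\{\pm1\}$ acts on these five lines, one of which is $Q$. Hence $|A|$ is even.

An element of $E[5]$ that normalizes a Sylow $2$-subgroup of $A$ centralizes it, and is therefore zero. Thus $H^0(\omega_C)$ is faithful on the gerbe of Lemma~\ref{line}(2).
\end{proof}

\subsection{Divisors of multidegree $(1,1,1,1)$}
\begin{prop}\label{qubit}
Every member of 4.1 descends.
\end{prop}
\begin{proof}
Let $X\subset(\bP^1)^4$ be such a divisor. Forgetting the fourth factor presents $X$ as the blow-up of $(\bP^1)^3$ along a smooth curve $C$ of genus one. The projections give $L_1,L_2,L_3\in\Pic^2(C)$, and $X$ is built from $\xi=(C,\{L_1,L_2,L_3\})$.

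We first check that forgetting another factor, say the third, gives an isomorphic structure. View the equation of $X$ as a $2\times2$ matrix $M$ of forms of bidegree $(1,1)$ on the first two factors. It vanishes nowhere, since $C$ contains no rational curve. So both curves project isomorphically onto $\{\det M=0\}$. On this curve, $-L_3$ and $-L_4$ are the classes of the left and right kernels of $M$, and the adjugate matrix shows that $L_3+L_4=L_1+L_2$. An automorphism of $C$ acting by $-1$ on $\Pic^0(C)$ and exchanging $L_1,L_2$ therefore exchanges $L_3,L_4$. This proves the claim. The embeddings of $C$ in $\bP^1\times\bP^1$ also show that $L_1,L_2,L_3$ are distinct.

Put $T=\Pic^2(C)$ and $Z=\{L_1,L_2,L_3\}$. The pair $(T,Z)$ determines $\xi$ up to isomorphism, because translations of $C$ act transitively on $T$. If no nontrivial translation preserves $Z$, then $H^0(\omega_T)$ is faithful and $(T,Z)$ descends. Otherwise $\Aut(T,Z)$ is transitive on $Z$, so the pointed structure $(T,Z,L_1)$ has field of moduli $k$ and descends. In both cases we get a model $(T_0,Z_0)$.

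Let $C_0=\Pic^2(T_0)$. Subtracting the divisor $Z_0$ of degree $3$ gives
\[
\Pic^2(C_0)\simeq\Pic^4(T_0)\simeq T_0 .
\]
So $(C_0,Z_0)$ is a model of $\xi$.
\end{proof}

\section{Descent from linear algebra}
\subsection{Binary forms and nets of conics}
\begin{lemm}\label{pencil}
Every pencil $U$ of binary cubics or binary quartics, considered up to $\PGL_2$, descends.
\end{lemm}
\begin{proof}
If the stabilizer $A$ is infinite, it contains $\bG_m$ or $\bG_a$. Then $U$ is spanned by monomials in suitable coordinates, and is defined over $\bQ$. Otherwise, by Lemma~\ref{conic}, we may assume that $A$ is generated by $(x:y)\mapsto(x:\zeta y)$ with $\zeta$ of even order $n$. It suffices to find a distinguished orbit.

The pencil is spanned by eigenvectors but not by monomials. So $n=2$, or $n=4$ and $U\subset S_4$. In the latter case $U$ meets $\langle x^4,y^4\rangle$ in a line, whose zeros form a distinguished orbit. Now let $n=2$.

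For cubics, $U=\langle x(ax^2+by^2),\,y(cx^2+dy^2)\rangle$. If $abcd\ne0$, then after rescaling $y$ the pencil is preserved by $x\leftrightarrow y$, contradicting $|A|=2$. So exactly one generator is not a monomial, and its quadratic factor gives a distinguished orbit.

For quartics, if $U$ meets $\langle x^3y,xy^3\rangle$ in a line spanned by $xy(ax^2+by^2)$, then $ax^2+by^2=0$ is a distinguished orbit. Otherwise $U$ is a pencil of quadrics in $x^2,y^2$. It is apolar to a unique quadric $q$ on the line $\bP^1/A$. Suppose that $q$ vanishes at both branch points or at neither. Then an involution of $\bP^1/A$ preserves $q$ and exchanges the branch points. It lifts to $\bP^1$, contradicting $|A|=2$. So $q$ vanishes at exactly one branch point, which is distinguished.
\end{proof}

\begin{prop}\label{binary}
Every member of 2.20, 2.22, 2.24, 3.8, 3.12 and 4.13 descends.
\end{prop}
\begin{proof}
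Four of these families are covered by Lemma~\ref{pencil}. In 2.20 one blows up a twisted cubic in $V_5$, which corresponds to a pencil of quartics by \eqref{hilb}. In 3.8 one blows up, in $\bP^1\times\bP^2$, the graph of a map of degree $4$ from a smooth conic to $\bP^1$; this is again a pencil of quartics. In 3.12 one blows up $\bP^3$ along a twisted cubic and a line. In 4.13 one blows up a curve $\{(p,p,f(p))\}\subset(\bP^1)^3$ with $\deg f=3$. Both centers correspond to pencils of cubics.

In 2.22 one blows up a conic in $V_5$, which corresponds to a point of $\bP(S_4)$. A member of 2.24 is a divisor $\sum z_jq_j(x)=0$ of bidegree $(1,2)$ in $\bP^2\times\bP^2$. Smoothness means that the conics $q_j$ have no common zero. By Macaulay duality, $(q_0,q_1,q_2)$ is then the apolar ideal of a ternary cubic, unique up to scalar. Now a binary quartic or ternary cubic is projectively equivalent to one over $\bQ(j)$ if it is nonsingular, and to one over $\bQ$ otherwise. This settles both families.
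\end{proof}

\subsection{Matrices}
\begin{prop}\label{matrices}
Every member of 2.21, 3.7, 3.10 and 3.13 descends.
\end{prop}
\begin{proof}
\fam{Family 2.21} Here $X$ is the blow-up of $Q$ along a rational normal quartic $C$. In the space of symmetric $3\times3$ matrices $M$, we realize $C$ as the locus of rank one matrices in a hyperplane $\tr(AM)=0$, with $A$ symmetric and invertible. Then $Q$ is cut out in this hyperplane by $\tr(B\adj M)=0$, with $B$ symmetric. The matrix $B$ is invertible, since otherwise this quadric has rank at most $4$. Similar symmetric matrices over $K$ are orthogonally similar. So $(Q,C)$ is classified by the conjugacy class of $BA$ up to scalars.

The threefold $X$ is the closure of the graph of $M\mapsto\adj M$ on $Q$. Its second contraction therefore corresponds to $(B,A)$, which gives the same class. Hence the class is Galois invariant. By Hilbert's Theorem~90, we can rescale $BA$ so that its characteristic polynomial has coefficients in $k$. A repeated eigenvalue then lies in $k$, so $BA$ is conjugate to a matrix over $k$. By a theorem of Frobenius, that matrix is a product of two symmetric matrices over $k$. These give a model of $X$.

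\fam{Family 3.7} Write $W=\{b^ta=0\}$. Then $X$ is the blow-up of $W$ along a smooth complete intersection
\[
C=\{(a,b): b^tMa=0\text{ for all }M\in N\},\qquad N=\langle I\rangle\oplus U,
\]
where $U$ is a two-dimensional space of traceless matrices. The group $\Aut(W)=\PGL_3\rtimes C_2$ acts by conjugation and transposition, and we must descend $U$.

The cubic $\Delta=\{\det=0\}\subset\bP(N)$ is smooth. Indeed, suppose that $M$ is a singular point. If $M$ has rank $2$, its right and left kernels give a point $(a,b)\in C$. If $M$ has rank $1$, the product of its two kernels is a $\bP^1\times\bP^1$, which meets $C$. In both cases the equation $b^tMa$ has zero differential at a point of $C$, which is impossible.

Let $A$ be the stabilizer of $U$ in $\PGL_3$. It acts faithfully on $U$, because an eigenspace of a nonscalar matrix commuting with $U$ would make $\Delta$ reducible. It is finite, as it preserves $\Delta$. No element acts as $-1$, as $A$ fixes the nonzero cubic form $\det|_U$.

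Apply Lemma~\ref{line}(1) to the character $\Aut(W)\to\{\pm1\}$. It then suffices to treat a gerbe with inertia $A$ carrying the faithful bundle $U$. By Lemma~\ref{conic} we may assume that $A$ is abelian of even order. Since $-1\notin A$, it has a unique involution, which is a reflection. The fixed line of this reflection is a distinguished point of $\bP(U)$, so the gerbe is neutral.

\fam{Family 3.10} Here $X$ is the blow-up of $Q$ along two disjoint conics $Q\cap\bP(U_j^\perp)$. The planes $U_1,U_2$ are nondegenerate, and disjointness means that $U_1+U_2$ is nondegenerate of dimension $4$. So $X$ is built from the pairing between $U_1$ and $U_2$. Let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be its matrix in hyperbolic bases. The unordered pair $\{ad,bc\}$ is an invariant of $X$. Rescaling the bases replaces $(a,d,b,c)$ by $(\lambda a,\lambda^{-1}d,\mu b,\mu^{-1}c)$ with arbitrary $\lambda,\mu\in K^\times$.

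If $ad,bc\in k$, we can therefore take all entries in $k$. Otherwise $n=ad$ and $n'=bc$ are nonzero and conjugate in a quadratic extension, and we can take the matrix $\left(\begin{smallmatrix}1&1\\n'&n\end{smallmatrix}\right)$. Conjugation followed by exchanging the basis vectors of $U_2$ is then a descent datum.

\fam{Family 3.13} Here $X$ is the blow-up of $W$ along a curve which both projections embed as a conic. The curve is $\{(a,Ba):a^tBa=0\}$, where $B$ and $S=(B+B^t)/2$ are invertible. Thus
\[
X=\{(a,b,c)\in(\bP^2)^3:\ b^ta=b^tc=c^tBa=0\}.
\]
Each of the three pairings identifies one of the three vector spaces with the dual of another. Going twice around the triangle gives an operator conjugate to $R=(B^t)^{-1}B$ or to $R^{-1}$, whatever the starting point and direction. Since $\det R=1$, the number
\[
\delta=\det B/\det S=8/\det(1+R)
\]
is an invariant of $X$. So $\delta\in k$.

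Normalize $S=I$ and identify the skew part of $B$ with a vector $v\in K^3$. Then $\delta=1+v\cdot v$. By Witt's theorem there is one congruence class for each $\delta\ne1$. It is represented over $k$ by $\left(\begin{smallmatrix}1&1\\-1&e\end{smallmatrix}\right)\oplus(1)$ with $e=1/(\delta-1)$. For $\delta=1$ there are two classes, with $v$ zero or nonzero isotropic. Taking $S$ split shows that both are defined over $\bQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Families 7.1 and 8.1 consist of the products of $\bP^1$ with del Pezzo surfaces of degree $4$ and $3$. These surfaces descend by \cite{Y1}. Propositions~\ref{rigid}, \ref{pointed}, \ref{quintic}, \ref{qubit}, \ref{binary} and~\ref{matrices} cover the other $44+7+2+1+6+4=64$ families.
\end{proof}

\section{Antiholomorphic automorphisms of order four}
A complex variety, possibly with additional structure, is \emph{pseudo-real} if it has an antiholomorphic automorphism but no antiholomorphic involution. It then has no real model. If $X$ has an antiholomorphic automorphism and a pseudo-real structure is functorially attached to $X$, then $X$ is pseudo-real.

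\begin{lemm}\label{sylow}
Let $\xi$ have finite automorphism group and an antiholomorphic automorphism $\varphi$ of order $4$. Put $\tau=\varphi^2$. If $\langle\tau\rangle$ has odd index in its centralizer in $\Aut(\xi)$, then $\xi$ is pseudo-real.
\end{lemm}
\begin{proof}
A proper subgroup of a $2$-group is not its own normalizer, so $\langle\tau\rangle$ is a Sylow subgroup of $\Aut(\xi)$. Hence $\langle\varphi\rangle$ is a Sylow subgroup of the group of all holomorphic and antiholomorphic automorphisms. Every involution in this group is conjugate to $\tau$, and so is holomorphic.
\end{proof}

When we apply the lemma to a threefold, finiteness follows from \cite[Theorem~1.2]{CPS}, except in family 1.10, where we check it.

\subsection{Invariant equations}\label{sec:coord}
The name of a coordinate will indicate how $\varphi$ acts on it. Coordinates named $x,z,w,s,t$ are conjugated. Coordinates named $y$ come in pairs $(y_1,y_2)$, $(y_3,y_4)$, and those named $u,v$ in pairs $(u_j,v_j)$. On such pairs,
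\[
\varphi(y_1,y_2)=(-\bar y_2,\bar y_1),\qquad \varphi(u,v)=(i\bar v,\bar u).
\]
Thus $\tau=\varphi^2$ fixes $x,z,w,s,t$, and it multiplies $y,u,v$ by $-1,i,-i$ respectively. The word \emph{invariant} means $\tau$-invariant.

On each space of invariant equations that we consider, $F\mapsto\overline{F\circ\varphi}$ is an antilinear involution which preserves the equations over $\bQ(i)$. Its fixed vectors over $\bQ(i)$ span the space, so they are Zariski dense. A \emph{general} invariant equation will always be chosen among them. The resulting variety is defined over $\bQ(i)$ and isomorphic to its conjugate, so its field of moduli is $\bQ$. For Theorem~\ref{main}(2), it therefore suffices to produce a pseudo-real member of each family in this way.

\subsection{General stabilizers and smoothness}
A finite group acting faithfully on an irreducible variety acts freely on a dense open subset. A general set of at least five points of $\bP^1$ has trivial stabilizer in $\PGL_2$. We use these facts freely, together with the following ones.

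\begin{lemm}\label{generic}
\begin{enumerate}[label={\rm(\arabic*)}]
\item Let $(Y,L)$ be $(\bP^2,\cO(2))$, $(\bP^2,\cO(4))$ or $(\bP^1\times\bP^1,\cO(2,2))$. The stabilizer in $\Aut(Y)$ of a general net $N\subset H^0(L)$ is finite and acts faithfully on $\bP(N)$. A general divisor in $|\cO(2)\boxtimes L|$ on $\bP^1\times Y$ has trivial stabilizer in $\PGL_2\times\Aut(Y)$.
\item Let $f$ be a general binary form of degree at least $4$. An element of $\PGL_2$ which commutes with $\tau$ and preserves $\{f(u^2,v^2)=0\}$ lies in $\langle\tau\rangle$.
\item A general line meets an integral hypersurface of degree $6$ in six distinct points with trivial stabilizer in $\PGL_2$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) The net defines a generic projection $Y\to\bP^2$ of degree at least $4$. Its ramification curve is a smooth member of $|K_Y+3L|$ and has positive genus, so the stabilizer is finite. Its monodromy is transitive and generated by transpositions, so it is the full symmetric group and there are no deck transformations. A general divisor in $|\cO(2)\boxtimes L|$ amounts to a general net $N$ and a general parametrized conic in $\bP(N)$. This gives the last assertion.

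(2) On $\bP^1/\langle\tau\rangle$, the element preserves the two branch points and the zeros of $f$. Together these are at least six general points.

(3) By the uniform position theorem \cite[Chapter~III]{ACGH}, the monodromy of the six points is the full symmetric group. The generic stabilizer is normalized by the monodromy. If nontrivial, it would contain a $3$-cycle, which fixes three points of $\bP^1$. This is impossible.
\end{proof}

\begin{lemm}\label{dual}
Let $\Sigma\subset\bP(V)$ be smooth, with dual variety the hypersurface defined by an irreducible form $\Delta$. Let $A\subset V^\vee$ be a subspace such that $\Delta|_A$ defines a smooth hypersurface of $\bP(A)$. Then $\bP(A^\perp)$ meets $\Sigma$ transversally.
\end{lemm}
\begin{proof}
Otherwise some $a\in\bP(A)$ is tangent to $\Sigma$ at a point $p\in\bP(A^\perp)$. Then $a$ lies on the dual variety, and is a smooth point of it by hypothesis. By biduality the tangent hyperplane at $a$ is $p^\perp$. It contains $\bP(A)$, a contradiction.
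\end{proof}

\section{Counterexamples: explicit equations}
All equations in this section are general invariant ones of the stated shape. When smoothness is not discussed, the invariant linear systems have no base points and Bertini's theorem applies. The letter $g$ denotes an automorphism commuting with $\tau$. By Lemma~\ref{sylow}, it is enough to show that $g\in\langle\tau\rangle$.

\subsection{Double covers}
\begin{prop}\label{double}
Families 1.1, 1.12, 2.2, 2.3, 2.8, 2.13, 2.18, 3.1, 3.4 and 10.1 have pseudo-real members.
\end{prop}
\begin{proof}
\fam{Families 1.1, 2.2, 2.18, 3.1, 3.4} For 1.1, take $w^2=F(y_1,\dots,y_4)$ with $F$ a sextic. For 2.2, 2.18 and 3.1, take double covers $w^2=F$ of $\bP^1\times\bP^2$, $\bP^1\times\bP^2$ and $(\bP^1)^3$, with $F$ of degree $(2,4)$, $(2,2)$ and $(2,2,2)$. The first factor has coordinates $y_1,y_2$, and all other coordinates are of type $x$.

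In each case every $F$ is invariant. Since $w$ has odd degree with respect to the scaling of $y$, the map $\tau$ is the covering involution. So $\Aut(X)/\langle\tau\rangle$ is the stabilizer of the branch divisor. It is trivial in 1.1 by \cite{MaMo}, and in 2.2 and 2.18 by Lemma~\ref{generic}(1). In 3.1 it has odd order by the same lemma, since an involution would preserve one of the three factors. For 3.4, blow up our member of 2.18 along the fiber over a general rational point of $\bP^2$.

\fam{Family 10.1} Take $\bP^1\times S$, where $S$ is the surface $w^2=z^3+f_4(y_1,y_2)z+f_6(y_1,y_2)$. This is the example of \cite[Section~7.2]{Y1}: $\tau$ is the Bertini involution and generates $\Aut(S)$.

\fam{Family 2.13} The curve $C:w^2=f_6(y_1,y_2)$ has automorphism group $\langle\tau\rangle$, so it is pseudo-real, as in \cite{Sh}. Embed it in $\bP^4$ by $w$ and the cubic monomials in $y$. It is cut out by the three quadrics of the twisted cubic and one quadric $w^2-F$, with $F$ independent of $w$. All four are invariant, and a general combination $Q$ is smooth. The blow-up of $Q$ along $C$ embeds in $Q\times\bP^2$ with $-K=\cO(1,1)$. It is a pseudo-real member of 2.13.

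\fam{Families 1.12, 2.3, 2.8} Consider the quartic surface
\[
B:\quad f(x_0,x_1)+h(x,y)+f'(y_1,y_2)=0,
\]
where $h$ has bidegree $(2,2)$. The binary quartics $f,f'$ are not projectively equivalent, so a projective automorphism $g$ of $B$ preserves each of the two fixed lines of $\tau$. The stabilizers of $f$ and $f'$ are finite and $h$ is general, so $g$ acts trivially on both lines. Thus $g(x,y)=(x,\lambda y)$, and $\lambda^2=1$. So $(\bP^3,B)$ is pseudo-real, and so is the double solid $V_2$ branched in $B$. This is 1.12. Blowing up the smooth elliptic curve $\{y=0\}\subset V_2$ gives 2.3.

For 2.8, impose that $x_1^2$ divides $f$. Then $B$ has a node at $p=(1:0:0:0)$. These surfaces form an anticanonical system on the blow-up of $\bP^3$ at $p$. It has no base points, as it contains the products of $x_1^2,y_1^2,y_2^2$ with the squares of all coordinates. The double cover of the blow-up belongs to 2.8 and determines $(\bP^3,B)$. The form $f$ still has three distinct roots, so the argument above applies.
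\end{proof}

\subsection{Quartics}
\begin{prop}\label{quartics}
Families 1.2, 1.11, 2.1, 2.6, 2.12, 3.3, 3.9 and 9.1 have pseudo-real members.
\end{prop}
\begin{proof}
Consider a general invariant quartic, which up to a scalar is
\begin{equation}\label{quartic}
x^4+x^2q(y)+f(y),
\end{equation}
with two or four variables $y$. The projective stabilizer of $f$ is finite and $q$ is general, so $g(x,y)=(x,\lambda y)$, with $\lambda^2=1$. With four variables we obtain 1.2. With two we obtain a pseudo-real plane quartic $C$, of the kind found in \cite{AQ}.

\fam{Families 3.9, 9.1} For 3.9, blow up the cone over the Veronese surface at its vertex and along $C$. For 9.1, take the product of $\bP^1$ with the double plane branched in $C$, as in \cite{Y1}. Both threefolds determine $C$.

\fam{Families 1.11, 2.1} Take $V_1:w^2=z^3+f_4z+f_6$, with $f_4,f_6$ invariant forms in $x,y_1,y_2$. It is smooth, because the member $w^2=z^3+x^6+y_1^6+y_2^6$ is. It determines the pseudo-real curve $\{f_4=0\}$. Blowing up the smooth elliptic curve $\{y=0\}$ gives 2.1.

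\fam{Family 3.3} Take $\sum s_jt_lq_{jl}(x,y_1,y_2)=0$ in $\bP^1\times\bP^1\times\bP^2$, with invariant conics $q_{jl}$. The discriminant of the projection to $\bP^2$ is $\det(q_{jl})$. The quartic \eqref{quartic} is a quadratic form in $x^2,y_1^2,y_1y_2,y_2^2$, and a general quadratic form in four variables is a $2\times2$ determinant. So the discriminant is a general invariant quartic.

\fam{Family 2.12} Give each factor of $\bP^3\times\bP^3$ two coordinates of type $x$ and two of type $y$. Take an invariant net of bilinear forms, with parameters $x,y_1,y_2$. Examples are the matrices
\[
\begin{pmatrix}xI&B(y)\\B'(y)&xI\end{pmatrix},
\qquad\text{with determinant}\quad x^4-x^2\tr(BB')+\det B\det B' .
\]
Take $B$ diagonal with independent entries. Then $\tr(BB')$ and $\det B'$ can be any two binary quadrics. So the determinant of a general invariant net is a general invariant quartic. By Lemma~\ref{dual}, the net cuts out a smooth threefold, which belongs to 2.12. Its two contractions are the projections, so it determines the net up to transposition, and hence the quartic.

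\fam{Family 2.6} Take $x^2a(z)+h(y,z)=0$ in $\bP^2\times\bP^2$, with coordinates $(x,y_1,y_2)$ and $(z_0,z_1,z_2)$, where $a$ is a conic and $h$ has bidegree $(2,2)$. Since $\tau$ is trivial on the second factor only, $g$ preserves the factors and the divisor $\{x=0\}$. By Lemma~\ref{generic}(1) applied to $h$, it only rescales $x$. Hence $g\in\langle\tau\rangle$.
\end{proof}

\subsection{Quadrics and cubics}
\begin{prop}\label{ci}
Families 1.3, 1.4, 1.13, 2.5, 2.7, 2.11 and 2.15 have pseudo-real members.
\end{prop}
\begin{proof}
Use $r$ coordinates $x_j$ and two coordinates $y_1,y_2$. Invariant quadrics and cubics have the shapes
\[
q(x)+q'(y),\qquad c(x)+\textstyle\sum_j x_jq_j(y).
\]
We take the following equations.
\begin{center}\small
\begin{tabular}{lcll}
\toprule
family&$r$&degrees&threefold\\
\midrule
1.3&4&$2,3$&the complete intersection\\
1.4&5&$2,2,2$&the complete intersection\\
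1.13&3&$3$&the cubic\\
2.7&3&$2,2,2$&the first quadric, blown up along the curve\\
2.15&2&$2,3$&$\bP^3$, blown up along the curve\\
\bottomrule
\end{tabular}
\end{center}
The quadrics have no base points, and the cubics have base locus $\{x=0\}$. Along this line the cubic has differential $\sum q_j(y)\,dx_j\ne0$ and the quadric has differential $dq'(y)\neq0$. So all these intersections are smooth.

The map $g$ is linear and preserves each eigenspace of $\tau$. For $r\ne2$ this is because their dimensions differ, and for $r=2$ because only one of them meets the curve. We claim that $g$ acts trivially on the projective space $\{y=0\}$.
\begin{itemize}
\item In 1.3 and 1.4, it preserves a general canonical curve of genus $4$ or $5$.
\item In 1.13, it preserves the smooth cubic $c$ and the general conic $\operatorname{disc}(\sum x_jq_j)$.
\item In 2.7, it preserves a general net of conics and a general member of the net, so Lemma~\ref{generic}(1) applies.
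\item In 2.15, add a multiple of the quadric to the cubic so that $q_0,q_1$ become apolar to $q'$. This normalization is unique. So $g$ preserves the five general points $qc=0$.
\end{itemize}
We may thus assume that $g$ fixes each $x_j$. Restriction to $\{y=0\}$ is injective on the invariant equations of the relevant degrees, so $g$ fixes each equation. The binary quadrics occurring in the equations span $S_2$. Hence $g$ acts on $y$ by $\pm1$.

For 2.5 and 2.11, blow up the cubic threefold along the plane cubic $\{y=0\}$ and along the line $\{x=0\}$ respectively.
\end{proof}

\subsection{Pencils}
\begin{prop}\label{pencils}
Families 1.14, 2.4, 2.10, 2.16, 2.19, 3.2, 3.5 and 3.6 have pseudo-real members.
\end{prop}
\begin{proof}
\fam{Families 1.14, 2.10, 2.19} On $\bP^5$ with coordinates $u_1,u_2,u_3,v_1,v_2,v_3$, take the invariant pencil
\begin{equation}\label{twoq}
y_1Q_1+y_2Q_2,\qquad Q_j=a_j(u)+b_j(v),
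\end{equation}
where the quadrics have no terms $u_1^2$ or $v_1^2$. Every pencil of conics has a base point, so this restriction leaves the discriminant $D$ equal to six general points. The base locus $V_4$ is therefore smooth. Since $\Aut(\bP^1,D)$ is trivial, every antiholomorphic automorphism of $V_4$ acts on the pencil as $\varphi$ does, without fixed points.

On the other hand, an antiholomorphic involution of $V_4$ comes from an antilinear map of $\bC^6$ with square $\pm1$. This acts on quadratic forms as an antilinear involution, so it fixes some member of the pencil. Hence $V_4$ is pseudo-real. Blowing up the smooth elliptic curve $\{u_1=v_1=0\}$ gives 2.10. Blowing up the line $\{u_2=u_3=v_2=v_3=0\}$ gives 2.19.

\fam{Family 3.2} Let $L$ be the tautological class of $\bP(\cO\oplus\cO(-1,-1)^{2})$ over $\bP^1\times\bP^1$. Use coordinates $(u_1,v_1)$ and $(y_1,y_2)$ on the base. Use fiber coordinates $x$ of class $L$ and $u_2,v_2$ of class $L+(1,1)$. Take the divisor $X$ of class $2L+(2,3)$ given by
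\[
l_1u_2^2+b_1u_2(xv_1)+a_1(xv_1)^2+l_2v_2^2+b_2v_2(xu_1)+a_2(xu_1)^2=0,
\]
where $l_j,b_j,a_j$ are forms in $y$ of degrees $1,2,3$. It is smooth and $X\cap\{x=0\}$ is irreducible, so $X$ belongs to 3.2.

A fiber over the $y$-line is the preimage of a quadric surface in the blow-up of $\bP^3$ along a line. It is singular exactly when
\[
l_1l_2(b_1^2-4l_1a_1)(b_2^2-4l_2a_2)=0 .
\]
These are ten general points, since every binary quartic is a square modulo $l_j$. The conic bundle $X\to\bP^1\times\bP^1$ has discriminant of bidegree $(2,5)$. So an antiholomorphic involution of $X$ preserves both factors, and it must act on the $y$-line as $\varphi$ does. The line bundles $\cO(2,5)$ and $\cO(2,0)$ would then be real, and so would $\cO(0,5)$. This is impossible, as a real conic without points has no line bundle of odd degree.

\fam{Family 3.6} Take \eqref{twoq} in the variables $u_1,u_2,v_1,v_2$, now with no restriction on the terms. Blow up $\bP^3$ along the elliptic base curve $C$ and the disjoint line $\ell=\{u_2=v_2=0\}$. Relative to $C$, the line $\ell$ is general among the lines meeting both fixed lines of $\tau$. Since $\Aut(\bP^3,C)$ is finite, $g$ preserves all such lines. So $g(u,v)=(u,\lambda v)$, and preserving the pencil forces $\lambda^2=1$.

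\fam{Family 3.5} Take the invariant pencil of binary quintics
\[
v_0\cdot u\,q(u^2,v^2)+u_0\cdot v\,q'(u^2,v^2),
\]
with parameters $u_0,v_0$ and quadrics $q,q'$. It has no base points. It is not a pencil of monomials in any coordinates, so its stabilizer in $\PGL_2$ is finite. An element $g$ permutes the two members fixed by $\tau$, so $g\in\langle\tau\rangle$ by Lemma~\ref{generic}(2) applied to $qq'$. Embed the $(u:v)$-line as a conic, and blow up the graph of the pencil in $\bP^1\times\bP^2$.

\fam{Family 2.4} Take $u_0F_1+v_0F_2=0$ in $\bP^1\times\bP^3$, with cubics
\[
F_1=f(u)+u_1q_1(v)+u_2q_2(v),\qquad F_2=f'(v)+v_1q_1'(u)+v_2q_2'(u).
\]
The curve $F_1=F_2=0$ is smooth away from the lines $\{u=0\}$ and $\{v=0\}$, by Bertini's theorem. At its points on $\{v=0\}$, the differentials $df$ and $\sum q_j'(u)\,dv_j$ are independent, and similarly on $\{u=0\}$. So we have a member of 2.4.

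The line $\{v=0\}$ carries the three points $f=0$ and the pencil $\langle q_1',q_2'\rangle$, and the other line carries the analogous structure. These two structures are general and independent, so they are not isomorphic and have no automorphisms. Hence $g(u,v)=(u,\lambda v)$, and $\lambda^2=1$.

\fam{Family 2.16} Let $V_4\subset\bP^5$ be given by
\[
x_0x_1+y_1y_3+y_2y_4=a(x)+b(y)=0.
\]
Blow up the smooth conic cut out by the plane $\Pi=\{x_1=y_3=y_4=0\}$. The discriminant of the pencil consists of six general points, so $\Aut(V_4)$ is the group of sign changes in a diagonalizing basis. These act on the $x$-space and the $y$-space as isometries of the first quadric, with square $1$.

Suppose that one of them preserves $\Pi$. On the $x$-space it preserves an isotropic line, so it is $\pm1$. On the $y$-space it preserves the line $y_3=y_4=0$ of the quadric surface. Relative to $b$, this line is general in its ruling, so all lines of the ruling are preserved. The isometry is therefore $1\otimes h$ on $\bC^2\otimes\bC^2$, with $h\in\SL_2$ and $h^2=1$. So it is $\pm1$, and $\Aut(X)=\langle\tau\rangle$.
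\end{proof}

\section{Counterexamples: prime Fano threefolds of genus at least six}
Families 1.5--1.10 have genus $6,7,8,9,10,12$. We use Mukai's models and their uniqueness; see \cite{Mu1,Mu2}, \cite[Theorem~1.1]{BKM} and \cite[Proposition~4]{DM}.
\begin{itemize}
\item A double cover of $V_5$ branched in a smooth quadric section belongs to 1.5, and the covering map is intrinsic.
\item Families 1.6--1.9 consist of the smooth three-dimensional linear sections of $\Sigma=\mathrm{OGr}_+(5,10)$, $\Gr(2,6)$, $\mathrm{LGr}(3,6)$ and the adjoint variety of $G_2$. An isomorphism between two such sections extends uniquely to an automorphism of $\Sigma$.
\item A member of 1.10 is the zero locus in $\Gr(3,7)$ of a net $N$ of skew forms on $\bC^7$. Its automorphism group is the stabilizer of $N$ in $\PGL_7$.
\end{itemize}
The antilinear map $(u,v)\mapsto(i\bar v,\bar u)$ is complex conjugation followed by an element of $\PGL_2(\bQ(i))$. So it acts on every representation of $\PGL_2$ defined over $\bQ$, and \S\ref{sec:coord} applies to these representations. As before, $g$ denotes an automorphism commuting with $\tau$.

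\subsection{Genus six and twelve}
\begin{prop}\label{six}
Families 1.5 and 1.10 have pseudo-real members.
\end{prop}
\begin{proof}
A general invariant quadric section $B$ of $V_5\subset\bP(S_6)$ is smooth, by Bertini's theorem. The space $H^0(V_5,\cO(2))$ has $S_{12}$ as a summand, and the component of $B$ in it is a general invariant form. By Lemmas~\ref{generic}(2) and~\ref{sylow}, the pair $(V_5,B)$ is pseudo-real. So is the double cover.

For 1.10 we start from the Mukai--Umemura threefold \cite{MU,Mu2}. It is smooth, and corresponds to the net
\[
N_0=S_2\subset\textstyle\bigwedge^2S_6=S_2\oplus S_6\oplus S_{10},
\]
whose stabilizer in $\PGL_7$ is $\PGL_2$. This group is irreducible on $S_6$. By \cite[Corollary~5.1]{Ke}, the Pl\"ucker vector of $N_0$ therefore has closed $\SL_7$-orbit. The Clebsch--Gordan formula gives
\[
\operatorname{Hom}(S_2,S_6\oplus S_{10})\simeq(\mathfrak{sl}_7/\mathfrak{sl}_2)\oplus S_8 .
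\]
So the graphs of the maps in a complementary $S_8$, chosen over $\bQ$, form a $\PGL_2$-stable slice to the orbit of $N_0$ in the Grassmannian of nets.

By Luna's fundamental lemma \cite{Lu}, for $f$ in a Zariski neighborhood of $0\in S_8$, the stabilizer of the corresponding net in $\PGL_7$ equals the stabilizer of $f$ in $\PGL_2$. A general invariant $f$ thus gives a smooth threefold with finite automorphism group. It is pseudo-real by Lemmas~\ref{generic}(2) and~\ref{sylow}.
\end{proof}

\subsection{Genus seven and nine}
\begin{prop}\label{seven}
Families 1.6 and 1.8 have pseudo-real members.
\end{prop}
\begin{proof}
\fam{Family 1.6} Under $\mathrm{Spin}_4\times\mathrm{Spin}_6=\SL(U)\times\SL(U')\times\SL(T)$, with $\dim U=\dim U'=2$ and $\dim T=4$, the half-spin representation is $V_+\oplus V_-$, where
\[
V_+=U\otimes T,\qquad V_-=U'\otimes T^\vee .
\]
Give $U'$ coordinates of type $y$, and give $U$ and $T$ coordinates of type $x$. Then $\varphi$ preserves $\Sigma$, and $\tau$ acts on $V_\pm$ by $\pm1$. Its fixed loci $\Sigma_\pm=\Sigma\cap\bP(V_\pm)$ are Segre varieties $\bP^1\times\bP^3$. Let $X$ be cut out by three general linear forms on $V_+$ and four on $V_-$. To apply \S\ref{sec:coord}, we index them by variables of types $x$ and $y$ respectively.

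Away from $\Sigma_\pm$, smoothness follows from Bertini's theorem. The first three forms cut $\Sigma_+$ transversally in a curve. The other four vanish on $\Sigma_+$ and give general sections of its twisted conormal bundle, which has rank $6$ and is generated by $V_-^\vee$. They are independent outside codimension $3$, hence along the curve. Similarly, the four forms cut $\Sigma_-$ transversally in four points, where the other three have independent differentials. So $X$ is smooth.

The centralizer of $\tau$ in $\Aut(\Sigma)=\mathrm{PSO}_{10}$ is the image of $\mathrm S(\mathrm O_4\times\mathrm O_6)$. Its nonidentity component exchanges $\Sigma_+$ and $\Sigma_-$, so it cannot preserve $X$. Thus $g$ comes from $\SL(U)\times\SL(U')\times\SL(T)$.

Now $X\cap\Sigma_+$ is the graph of a twisted cubic $\bP(U)\to\bP(T)$, and $X\cap\Sigma_-$ consists of four general pairs $(p_j,H_j)\in\bP(U')\times\bP(T^\vee)$. The planes $H_j$ cut twelve general points on the twisted cubic. Hence $g$ is trivial on $\bP(U)$ and $\bP(T)$. It then fixes each $p_j$, so it is trivial on $\bP(U')$. It therefore acts on $V_+$ and $V_-$ by scalars $\pm\zeta$ and $\pm\zeta^{-1}$ with $\zeta^4=1$. Their ratio is $\pm1$, so $g\in\langle\tau\rangle$.

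\fam{Family 1.8} Write the symplectic space as $\bC^2\oplus\bC^4$, with coordinates of type $x$ on the first summand and symplectic pairs of type $y$ on the second. The Pl\"ucker representation is $(\bC^2\otimes\bC^5)\oplus\bC^4$, where $\Sp_4$ acts on $\bC^5$ through $\SO_5$, and $\tau$ acts on the two summands by $1$ and $-1$. Let $X$ be cut out by a general net $A$ of linear forms on the first summand.

A Lagrangian fixed by $\tau$ is the sum of a line in $\bC^2$ and a plane in $\bC^4$, so its Pl\"ucker vector lies in the first summand. Hence $\Sigma$ does not meet the projectivization of the second, and $X$ is smooth by Bertini's theorem.

The centralizer of $\tau$ in $\mathrm{PSp}_6$, modulo $\langle\tau\rangle$, is $\PGL_2\times\SO_5$. In an orthonormal basis of $\bC^5$, the net is given by five general forms $l_1,\dots,l_5$ of bidegree $(1,1)$ on $\bP^1\times\bP(A)$. The element $g$ preserves the divisor $\sum l_j^2=0$.

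This divisor is general of bidegree $(2,2)$. Indeed, the Segre threefold in $\bP^5$ is arithmetically Cohen--Macaulay of degree $3$, so its coordinate ring modulo four general linear forms vanishes in degree $2$. Hence $(l_j)\mapsto\sum l_j^2$ has surjective differential. By Lemma~\ref{generic}(1), $g$ is trivial on $\bP^1\times\bP(A)$. The $l_j$ are independent, so the component of $g$ in $\SO_5$ is scalar, hence trivial. Thus $g\in\langle\tau\rangle$.
\end{proof}

\subsection{Genus eight and ten}
\begin{prop}\label{eight}
Families 1.7 and 1.9 have pseudo-real members.
\end{prop}
\begin{proof}
\fam{Family 1.7} Give $\bC^6$ coordinates $u_1,u_2,u_3,v_1,v_2,v_3$. An invariant linear system of skew forms with parameters $x_0,x_1,x_2,y_1,y_2$ has the shape
\[
\omega=\begin{pmatrix}\alpha(y)&M(x)\\-M(x)^t&\beta(y)\end{pmatrix}.
\]
Identifying the skew matrices $\alpha,\beta$ with vectors, its Pfaffian is $\alpha^tM\beta-\det M$. We claim that this is a general invariant cubic when $\omega$ is general. After a linear change of the $x_j$, a general invariant cubic is
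\[
c(x)+x_0y_1^2+2x_1y_1y_2+x_2y_2^2 .
\]
We obtain this shape with
\[
\alpha=\beta=(y_1,y_2,0)^t,\qquad
M=\begin{pmatrix}x_0&x_1&l_1\\x_1&x_2&l_2\\l_3&l_4&l_5\end{pmatrix},
\]
where the $l_j$ are linear forms in $x$. At $(l_j)=(x_2,0,0,x_0,0)$, the cofactors of the $l_j$ are, up to sign,
\[
x_0x_1,\quad x_0^2,\quad x_2^2,\quad x_1x_2,\quad x_0x_2-x_1^2 .
\]
They generate all ternary cubics. So $(l_j)\mapsto\det M$ is dominant, which proves the claim.

By the proof of Proposition~\ref{ci}, the Pfaffian cubic threefold $Y$ is smooth and pseudo-real. The Pfaffian hypersurface is dual to $\Gr(2,6)$, so the section $X$ defined by $\omega$ is smooth by Lemma~\ref{dual}. By uniqueness of the Mukai model, $Y$ is functorially attached to $X$. Hence $X$ is pseudo-real.

\fam{Family 1.9} Let $\varphi$ act on $\fg=\fg_2$ through a principal $\PGL_2\subset G_2$ defined over $\bQ$. Then $\tau$ acts by $(-1)^h$ on a root space of height $h$. This is the split involution: its fixed group is $\SO_4$, and its $(-1)$-eigenspace $\fp$ contains a Cartan subalgebra. Restriction gives an isomorphism $\bC[\fg]^{G_2}\simeq\bC[\fp]^{\SO_4}$ \cite{KR}.

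Identify $\fg$ with its dual. The dual variety of $\Sigma$ is defined by an irreducible $G_2$-invariant sextic $\Delta$ \cite{Te}. The factors of $\Delta|_\fp$ are $\SO_4$-invariant, because this group is connected and semisimple. So $\Delta|_\fp$ is irreducible.

Take a general invariant pencil $y_1a_1+y_2a_2$, with $a_1,a_2\in\fp$. By Lemma~\ref{generic}(3), it meets $\{\Delta=0\}$ in six distinct points with trivial stabilizer. By Lemma~\ref{dual}, it cuts out a smooth threefold $X\subset\Sigma$. Every antiholomorphic automorphism of $X$ acts on the pencil as $\varphi$ does, without fixed points. But an antiholomorphic involution of $X$ would extend to an antilinear involution of $\fg$ preserving $\langle a_1,a_2\rangle$, and this would fix a member of the pencil. So $X$ is pseudo-real.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Propositions~\ref{double}, \ref{quartics}, \ref{ci}, \ref{pencils}, \ref{six}, \ref{seven} and~\ref{eight} give pseudo-real members of $10+8+7+8+2+2+2=39$ families, which are those of \eqref{list}. By \S\ref{sec:coord}, they are defined over $\bQ(i)$ and have field of moduli $\bQ$.
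\end{proof}

\end{document}
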